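\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\hotimes}{\,\hat{\otimes}\,}
\newcommand{\bul}{\bullet}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vf}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\mMC}{\mathfrak{MC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\curv}{\mathsf{curv}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}

\title{A Short Proof of the Goldman-Millson Theorem\\ for Filtered $L_{\infty}$-Algebras}
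\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dolgushev and Rogers showed that a filtered quasi-isomorphism of complete
$L_{\infty}$-algebras induces a homotopy equivalence of their Maurer-Cartan
simplicial sets. We deduce this theorem from one lifting statement, proved by
successive approximation. The argument needs no homotopy groups and no homotopy
theory of $L_{\infty}$-algebras, and it produces a homotopy inverse directly.
\end{abstract}

\section{Introduction}

Following Hinich \cite{Hinich} and Getzler \cite{Getzler}, one organizes the
Maurer-Cartan (MC) elements of an $L_{\infty}$-algebra $L$, together with all
homotopies between them, into a simplicial set $\mMC_{\bul}(L)$. Its $n$-cells
are the MC elements with coefficients in polynomial forms on the $n$-simplex.
This simplicial set is known as the Deligne-Getzler-Hinich (DGH)
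$\infty$-groupoid. Its use in deformation theory and rational homotopy theory
rests on its invariance under suitable quasi-isomorphisms, a property which goes
back to Deligne and to Goldman and Millson \cite{GM}.

The construction makes sense whenever $L$ is \emph{filtered}, that is, complete
with respect to a filtration $L = \cF_1 L \supset \cF_2 L \supset \cdots$ which
the differential and the brackets respect. The definitions are recalled in
Section \ref{sec:prelim}. Our purpose is to give a short proof of the invariance
theorem in this generality.

\begin{thm}[Dolgushev-Rogers {\cite[Theorems 1.1 and 2.2]{DR}}]
\label{thm:main}
Let $U : L \to \ti{L}$ be a filtration-compatible $\infty$-morphism of filtered
$L_{\infty}$-algebras. Suppose that its linear term restricts to a
quasi-isomorphism $\cF_k L \to \cF_k \ti{L}$ for each $k \ge 1$. Then
$$
\mMC_{\bul}(U) : \mMC_{\bul}(L) \to \mMC_{\bul}(\ti{L})
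$$
is a homotopy equivalence, and in particular a weak equivalence, of simplicial sets.
\end{thm}

For strict morphisms, see \cite{Hinich}, \cite{Getzler} and \cite{Yalin}. The
proof in \cite{DR} handles $\pi_0$ by composing infinitely many $1$-cells, and
the higher homotopy groups by long exact sequences and towers of fibrations.
Calaque, Campos and Nuiten \cite{CCN} recover the theorem from their homotopy
theory of curved $L_{\infty}$-algebras. Variants are proved in \cite{RN} and
\cite{RNV}, and an $A_{\infty}$ analogue in \cite{MR}.

The work closest to ours is that of Rogers \cite{Rogers} and Getzler
\cite{Holonomy}, who show that filtered $L_{\infty}$-algebras form a category
of fibrant objects on which $\mMC_{\bul}$ is exact. The most direct proof of
Theorem \ref{thm:main} known to us is the one contained in \cite{Holonomy}.
There one constructs an $L_{\infty}$-structure on the fiber product along a
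fibration and verifies the axioms of a category of fibrant objects. One then
splits the filtration and solves a Kuranishi equation to lift MC elements along
trivial fibrations. Brown's factorization lemma \cite{Brown} finishes the argument.

We keep Brown's factorization through the mapping path space, as well as the
classical method of removing curvature one order at a time. Our obstructions
lie in a version of the associated graded mapping cone, as do those found in
\cite{Rogers} for lifting a single MC element. The simplification is that we
never make the mapping path space into an $L_{\infty}$-algebra. We regard it as
a set of pairs, a point and a path, subject to a nonlinear condition at the
end of the path. This condition can be restored after every approximation step
by the linear interpolation \eqref{pin}, at no cost to the order reached. As a
result, fiber products of $L_{\infty}$-algebras, the categorical axioms,
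splittings of the filtration and the Kuranishi equation all drop out. Even the
Kan property of $\mMC_{\bul}(L)$ is not used.

Section \ref{sec:prelim} passes to shifted $L_{\infty}$-algebras and states the
two textbook facts on which we rely. Neither of them involves
$L_{\infty}$-algebras. The proof is in Section \ref{sec:proof}. For
completeness, Appendix \ref{app:curv} derives two standard identities for the
curvature.

\subsubsection*{Notation and conventions}

The ground field $\bbk$ has characteristic zero. Cochain complexes may be
unbounded, and $\und{S}(V) = \bigoplus_{m \ge 1} S^m(V)$ is the reduced
symmetric coalgebra of $V$. A \emph{cdga} is a non-negatively graded, unital dg
commutative $\bbk$-algebra; the zero algebra is allowed. We write $\Om_n$ for
the cdga of polynomial forms on the $n$-simplex. For a filtered complex $V$ we
put $\gr_k V = \cF_k V / \cF_{k+1} V$, and we shorten $\cF_k V$ to $\cF_k$ when
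$V$ is clear.

\section{Preliminaries}
\label{sec:prelim}

An $L_{\infty}$-structure on a complex is the same as a shifted
$L_{\infty}$-structure on its desuspension. We use the shifted language from
now on, so that MC elements have degree $0$.

A \emph{filtered shifted $L_{\infty}$-algebra} is a graded vector space $L$ with
a filtration
$$
L = \cF_1 L \supset \cF_2 L \supset \cdots\,, \qquad L = \varprojlim_k L/\cF_k L\,,
$$
and a degree $1$ coderivation $\cQ$ of $\und{S}(L)$ with $\cQ^2 = 0$. The
projection $\cQ' : \und{S}(L) \to L$ of $\cQ$ is required to satisfy
\begin{equation}
\label{compatible}
\cQ'(\cF_{i_1} \cdots \cF_{i_m}) \subset \cF_{i_1 + \dots + i_m}\,, \qquad m \ge 1\,.
\end{equation}
The differential of $L$ is $\pa = \cQ'|_L$. A filtration-compatible
\emph{$\infty$-morphism} $U : L \to \ti{L}$ is a morphism of dg coalgebras
$(\und{S}(L), \cQ) \to (\und{S}(\ti{L}), \ti{\cQ})$ whose projection
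$U' : \und{S}(L) \to \ti{L}$ obeys the same rule \eqref{compatible}. Its
\emph{linear term} is the chain map $\vf = U'|_L$.

For $\al \in L^0$ we set
$$
\curv(\al) = \sum_{m \ge 1} \frac{1}{m!}\, \cQ'(\al^m)\,, \qquad
U_*(\al) = \sum_{m \ge 1} \frac{1}{m!}\, U'(\al^m)\,,
$$
and we let $\MC(L) = \{\al \in L^0 \mid \curv(\al) = 0\}$. The following
congruences are all that the proof needs to know about $\cQ$ and $U$.

\begin{prop}
\label{prop:curv}
Let $\al \in L^0$ and $k \ge 1$. If $a \in \cF_k L^0$, then, modulo $\cF_{k+1}$,
\begin{equation}
\label{linearize}
\curv(\al + a) \equiv \curv(\al) + \pa a\,, \qquad
U_*(\al + a) \equiv U_*(\al) + \vf(a)\,.
\end{equation}
If $\curv(\al) \in \cF_k L$, then, modulo $\cF_{k+1}$,
\begin{equation}
\label{closed}
\pa\, \curv(\al) \equiv 0\,, \qquad
\curv(U_*(\al)) \equiv \vf(\curv(\al))\,.
\end{equation}
\end{prop}

\begin{proof}
Each term omitted in \eqref{linearize} has at least two arguments, one of which
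is $a$. It therefore lies in $\cF_{k+1}$. For \eqref{closed}, use the identities
\begin{equation}
\label{identities}
\sum_{m \ge 0} \frac{1}{m!}\, \cQ'\big(\al^m \curv(\al)\big) = 0\,, \qquad
\sum_{m \ge 0} \frac{1}{m!}\, U'\big(\al^m \curv(\al)\big) = \curv(U_*(\al))
\end{equation}
of Appendix \ref{app:curv}. Their terms with $m \ge 1$ lie in $\cF_{k+1}$.
\end{proof}

In particular, $\curv$ and $U_*$ preserve congruence modulo each $\cF_k$, and
$U_*$ sends MC elements to MC elements.

\subsection{Coefficients and the DGH $\infty$-groupoid}
\label{sec:coeff}

For a cdga $A$, put
$$
L_A = L \hotimes A = \varprojlim_k \big( (L/\cF_k L) \otimes A \big)\,,
$$
and let $\cF_k L_A$ be the kernel of the projection to $(L/\cF_k L) \otimes A$.
Then $\gr_k L_A = \gr_k L \otimes A$. With the total differential, again
denoted by $\pa$, and the $A$-multilinear brackets, $L_A$ is a filtered shifted
$L_{\infty}$-algebra. Likewise, $U$ extends to an $\infty$-morphism
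$L_A \to \ti{L}_A$, so Proposition \ref{prop:curv} holds with coefficients in $A$.

A cdga morphism $A \to B$ gives a filtered linear map $L_A \to L_B$ which
commutes with $\curv$ and $U_*$. We call it \emph{restriction to $B$}. If
$A \to B$ is onto, then so is restriction, because a graded linear section of
$A \to B$ extends to the completed tensor products. The functor $A \mapsto L_A$
preserves finite limits, since tensoring over a field is exact and limits
commute with limits.

The DGH $\infty$-groupoid is the simplicial set $\mMC_n(L) = \MC(L_{\Om_n})$,
and $\mMC_{\bul}(U)$ acts by $U_*$ in each dimension.

\subsection{Two simplicial facts}
\label{sec:facts}

Let $\Om(\pa\Delta^n)$ be the cdga of polynomial forms on the boundary of the
$n$-simplex. Its elements are the families of forms on the $n+1$ faces which
agree on intersections, and it is zero for $n = 0$. The first fact is the
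extension property of polynomial forms \cite[Corollary 1.2]{BG},
\cite[Lemma 10.7]{FHT}:
\begin{equation}
\label{extend}
\Om_n \to \Om(\pa\Delta^n) \quad \text{is onto for every } n \ge 0\,.
\end{equation}

A simplicial map $f : X \to Y$ is a \emph{trivial fibration} if it has the
right lifting property for all the inclusions $\pa\Delta^n \subset \Delta^n$,
$n \ge 0$. The second fact is that \emph{a trivial fibration $f$ has a section,
and $s f$ is homotopic to $\id_X$ for every section $s$}. Indeed, attaching
simplices in order of dimension shows that $f$ has the right lifting property
for every inclusion of simplicial sets. Apply this to $\varnothing \subset Y$
and to $X \times \pa\Delta^1 \subset X \times \Delta^1$.

\subsection{Outline of the proof}
\label{sec:outline}

Let $\La = \bbk[t, dt]$. An element $\ga \in \ti{L}_{\La \otimes A}$ is a path
in $\ti{L}_A$. Its endpoints $\ga(0), \ga(1) \in \ti{L}_A$ are obtained by
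setting $dt = 0$ and $t = 0, 1$. We identify elements of $\ti{L}_A$ with
constant paths. Define
$$
P_U(A) = \big\{ (\al, \ga) \in \MC(L_A) \times \MC(\ti{L}_{\La \otimes A})
~\big|~ \ga(0) = U_*(\al) \big\}\,.
$$
The \emph{mapping path space} is the simplicial set
$P_{\bul} = P_U(\Om_{\bul})$. It comes with simplicial maps
$$
p : P_{\bul} \to \mMC_{\bul}(\ti{L})\,, \qquad
q : P_{\bul} \to \mMC_{\bul}(L)\,, \qquad
j : \mMC_{\bul}(L) \to P_{\bul}\,,
$$
given by $p(\al, \ga) = \ga(1)$, $q(\al, \ga) = \al$ and
$j(\al) = (\al, U_*(\al))$. They satisfy
\begin{equation}
\label{factor}
p j = \mMC_{\bul}(U)\,, \qquad q j = \id\,.
\end{equation}
We will prove one lifting statement and apply it twice. For $U$ it shows that
$p$ is a trivial fibration. For $\id_{\ti{L}}$ it shows the same for $q$.

\section{Both projections of $P_{\bul}$ are trivial fibrations}
\label{sec:proof}

In this section $U$ satisfies the hypothesis of Theorem \ref{thm:main}. By the
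five lemma, each map $\vf : \gr_k L \to \gr_k \ti{L}$ is a quasi-isomorphism.
Our obstructions will lie in the complexes
$$
K_k = \big\{ (a, x) \in \gr_k L \oplus (\gr_k \ti{L} \otimes \La)
~\big|~ x(0) = \vf(a),~ x(1) = 0 \big\}\,.
$$

\begin{lem}
\label{lem:acyclic}
For every cochain complex $J$, the complex $K_k \otimes J$ is acyclic.
\end{lem}

\begin{proof}
Let $\La' \subset \La$ be the kernel of evaluation at $1$. It is acyclic, since
$d$ maps the polynomials vanishing at $1$ bijectively onto $\bbk[t]\,dt$. Hence
$$
\gr_k L \oplus (\gr_k \ti{L} \otimes \La') \to \gr_k \ti{L}\,, \qquad
(a, x) \mapsto \vf(a) - x(0)\,,
$$
is a quasi-isomorphism. It is onto, as $(0, (t-1)y) \mapsto y$. So its kernel
$K_k$ is acyclic. Over a field, $K_k \otimes J$ is then acyclic as well.
\end{proof}

\subsection{Paths with a prescribed endpoint can be lifted}

\begin{prop}
\label{prop:lift}
Let $A \to B$ be a surjective cdga morphism, let $(\al_B, \ga_B) \in P_U(B)$,
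and let $\beta \in \MC(\ti{L}_A)$ restrict to $\ga_B(1)$. Then there is a pair
$(\al, \ga) \in P_U(A)$ which restricts to $(\al_B, \ga_B)$ and has
$\ga(1) = \beta$.
\end{prop}

\begin{proof}
An \emph{extension} is a pair of degree $0$ elements $\al \in L_A$,
$\ga \in \ti{L}_{\La \otimes A}$, not necessarily MC, which restricts to
$(\al_B, \ga_B)$. We call it \emph{pinned} if $\ga(0) = U_*(\al)$ and
$\ga(1) = \beta$. We must find a pinned extension whose two curvatures vanish.

Any extension $(\al, \ga)$ can be pinned by replacing $\ga$ with
\begin{equation}
\label{pin}
\ga + (1-t)\big( U_*(\al) - \ga(0) \big) + t \big( \beta - \ga(1) \big)\,.
\end{equation}
Indeed, this path has the required endpoints, and the two added terms restrict
to zero over $B$. Since restriction is onto, extensions exist, and therefore
pinned extensions exist.

\begin{claim}
\label{cl:step}
If the curvatures of a pinned extension $(\al, \ga)$ lie in $\cF_k$, then it is
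congruent modulo $\cF_k$ to a pinned extension whose curvatures lie in $\cF_{k+1}$.
\end{claim}

\begin{proof}[Proof of the claim]
\renewcommand{\qedsymbol}{$\triangledown$}
Let $J$ be the kernel of $A \to B$. Since $\al_B$ and $\ga_B$ are MC elements,
$\curv(\al)$ and $\curv(\ga)$ restrict to zero over $B$. Their classes modulo
$\cF_{k+1}$ are therefore elements
$$
c \in \gr_k L \otimes J\,, \qquad \ti{c} \in \gr_k \ti{L} \otimes \La \otimes J\,.
$$
Both are cocycles by \eqref{closed}. Because the extension is pinned,
\eqref{closed} also gives
$$
\curv(\ga)(0) = \curv(U_*(\al)) \equiv \vf(\curv(\al))\,, \qquad
\curv(\ga)(1) = \curv(\beta) = 0\,.
$$
Here and below, congruences are modulo $\cF_{k+1}$. Thus $(c, \ti{c})$ is a
degree $1$ cocycle of $K_k \otimes J$, and by Lemma \ref{lem:acyclic} it is a
coboundary. In other words, there are degree $0$ elements
$a \in \cF_k L \otimes J$ and $x \in \cF_k \ti{L} \otimes \La \otimes J$ such that
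$$
\curv(\al) + \pa a \equiv 0\,, \qquad \curv(\ga) + \pa x \equiv 0\,, \qquad
x(0) \equiv \vf(a)\,, \qquad x(1) \equiv 0\,.
$$

The pair $(\al + a, \ga + x)$ is an extension. By \eqref{linearize}, its
curvatures lie in $\cF_{k+1}$, and so do its errors at the endpoints:
\begin{align*}
U_*(\al + a) - (\ga + x)(0) &\equiv \vf(a) - x(0) \equiv 0\,, \\
\beta - (\ga + x)(1) &= -x(1) \equiv 0\,.
\end{align*}
Pinning this pair by \eqref{pin} therefore changes the path only by an element
of $\cF_{k+1}$. Its curvature remains in $\cF_{k+1}$, and the claim follows.
\end{proof}

The hypothesis of Claim \ref{cl:step} holds automatically for $k = 1$. Applying
the claim for $k = 1, 2, \dots$ gives a sequence of pinned extensions, which
converges by completeness. Restriction, evaluation at the endpoints, $U_*$ and
$\curv$ all preserve congruence modulo each $\cF_k$. Hence the limit is a pinned
extension, and its curvatures lie in $\bigcap_k \cF_k = 0$.
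\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

Take $A = \Om_n$ and $B = \Om(\pa\Delta^n)$. The map $A \to B$ is onto by
\eqref{extend}. The functors $\MC(L_{(-)})$, $\MC(\ti{L}_{(-)})$ and $P_U(-)$
preserve finite limits, and $B$ is the finite limit of the algebras of forms on
the proper faces of $\Delta^n$. So a simplicial map $\pa\Delta^n \to P_{\bul}$
is the same as an element of $P_U(B)$, and likewise for $\mMC_{\bul}(L)$ and
$\mMC_{\bul}(\ti{L})$. Proposition \ref{prop:lift} now says precisely that $p$
is a trivial fibration.

A lifting problem for $q$ consists of $(\al_B, \ga_B) \in P_U(B)$ and an element
$\al \in \MC(L_A)$ restricting to $\al_B$. Denote by a bar the reversal of paths
$t \mapsto 1-t$. Apply Proposition \ref{prop:lift} to the morphism
$\id_{\ti{L}}$, the pair $(\ga_B(1), \bar{\ga}_B) \in P_{\id}(B)$ and
$\beta = U_*(\al)$. This yields an MC path $\delta$ which restricts to
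$\bar{\ga}_B$ and ends at $U_*(\al)$. The pair $(\al, \bar{\delta}) \in P_U(A)$
solves the lifting problem. So $q$ is a trivial fibration too.

Choose a section $s$ of $p$. By \eqref{factor}, $j$ is a section of $q$.
Section \ref{sec:facts} provides homotopies $s p \simeq \id$ and
$j q \simeq \id$, whence
$$
\mMC_{\bul}(U)\,(q s) = p\,(j q)\,s \simeq p s = \id\,, \qquad
(q s)\,\mMC_{\bul}(U) = q\,(s p)\,j \simeq q j = \id\,.
$$
Thus $q s$ is a homotopy inverse of $\mMC_{\bul}(U)$, and Theorem
\ref{thm:main} is proved. \qed

\begin{remark}
The hypothesis on $\vf$ was used only to know that $H^1(K_k \otimes J) = 0$.
Since $J$ is non-negatively graded, the K\"unneth formula shows that it is
enough to have $H^i(K_k) = 0$ for $i \le 1$. By the short exact sequence in the
proof of Lemma \ref{lem:acyclic}, this holds if $H^i(\gr_k \vf)$ is bijective
for $i \le 0$ and injective for $i = 1$. So the conclusion of Theorem
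\ref{thm:main} holds under this weaker assumption, imposed for all $k$. In the
unshifted grading it reads ``bijective up to degree $1$ and injective in degree
$2$'', which is the range of degrees in \cite[Theorem 2.4]{GM}.
\end{remark}

\appendix

\section{Identities \eqref{identities}}
\label{app:curv}

These identities are well known; see, for instance, \cite[Proposition 2.1]{DR}.
We recall the usual derivation. Give a product of elements of
$\cF_{i_1}L, \dots, \cF_{i_m}L$ the weight $i_1 + \dots + i_m$, and complete
$\und{S}(L)$ and $\und{S}(\ti{L})$ with respect to the resulting filtrations.
By \eqref{compatible}, the maps $\cQ$, $\ti{\cQ}$, $U$ and their projections
extend to the completions. For $\al$ of degree $0$, the formulas which recover
a coderivation and a coalgebra morphism from their projections read
\begin{align*}
\cQ\Big(\frac{\al^m}{m!}\Big) &=
\sum_{i=1}^{m} \frac{\al^{m-i}}{(m-i)!}\; \cQ'\Big(\frac{\al^i}{i!}\Big)\,, \\
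U\Big(\frac{\al^m}{m!}\Big) &=
\sum_{r \ge 1} \frac{1}{r!}
\sum_{\substack{m_1 + \dots + m_r = m \\ m_1, \dots, m_r \ge 1}}
U'\Big(\frac{\al^{m_1}}{m_1!}\Big) \cdots U'\Big(\frac{\al^{m_r}}{m_r!}\Big)\,.
\end{align*}
Summing over $m \ge 1$, we get
$$
\cQ(e^{\al} - 1) = e^{\al}\, \curv(\al)\,, \qquad
U(e^{\al} - 1) = e^{U_*(\al)} - 1\,.
$$
Evaluating the equations $\cQ' \cQ = 0$ and $U' \cQ = \ti{\cQ}' U$ on
$e^{\al} - 1$ now gives \eqref{identities}.

\end{document}
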